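\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Zp}{\Z_{+}}
\newcommand{\gr}{\Upsilon}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}

\title{On vertex operator algebras with a unitary module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kac, M\"oseneder Frajria and Papi that a
conformal vertex algebra which has an invariant Hermitian form and a unitary,
possibly twisted, module is itself unitary. We prove one identity, which writes
the squared norm of an arbitrary vector of the algebra as a limit of sums of
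squared norms in the module. The proof needs no reduction to quasiprimary vectors
and no representation theory of $sl_2$.
\end{abstract}

\maketitle

\section{Introduction}
The aim of this note is to simplify the proof of the following theorem of Kac,
M\"oseneder Frajria and Papi \cite[Thms.~1.1 and 3.2]{KMP2}, which settled their
Conjecture 3 from \cite{KMP1}.

\begin{theorem}\label{thm:main}
Let $V$ be a conformal vertex algebra with a conjugate linear involution $\phi$
and a $\phi$-invariant Hermitian form $(\cdot,\cdot)$, normalized by
$(\one,\one)=1$. Suppose that a positive energy $V$-module, possibly twisted, has
a non-zero positive semi-definite $\phi$-invariant Hermitian form. Then $V$ is
unitary, i.e.\ $(v,v)\ge0$ for all $v\in V$.
\end{theorem}

Here $V$ may be a superalgebra, it need not be simple, and no relation between
parity and conformal weight is assumed. We obtain Theorem \ref{thm:main} from a
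formula which recovers the form of $V$ from the form of a module $M$. The modes
of $a\in V$ on $M$ are denoted by $a^M_n$ (see Section \ref{sub:mod}).

\begin{theorem}\label{thm:formula}
Let $V$ be a conformal vertex algebra with a normalized $\phi$-invariant Hermitian
form, and let $M$ be a possibly twisted $V$-module with a $\phi$-invariant
Hermitian form $(\cdot,\cdot)_M$ of any signature. For $v\in V$ and $0<q<1$ put
$v(q)=(1-q)^{L_0}e^{-L_1}v$. Then, for every $m\in M$,
\begin{equation}\label{eq:formula}
(v,v)\,(m,m)_M=\lim_{q\to1^-}\ \sum_{n\ge0}q^n\,
\bigl(v(q)^M_{-n}m,\ v(q)^M_{-n}m\bigr)_M .
\end{equation}
\end{theorem}

If $M$ is unitary, every term on the right is non-negative, and Theorem
\ref{thm:main} follows.

The proof in \cite{KMP2}, the only earlier one known to us, has two stages. In the
first, a quasiprimary vector $a$ is split according to parity and twisting, and
the sign of $(a,a)$ is read off from the growth of $\|a^M_{-n}m\|^2$ for each
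component. In the second, $V$ is decomposed into $\C\one$ and Verma modules over
$sl_2$, the decomposition is shown to be orthogonal, and the norms of the
descendants are computed.

From the first stage we borrow the idea of evaluating $a^M_nb^M_{-n}m$ for large
$n$ by the commutator formula and keeping the leading term. For $a=b=L$ this is
the classical proof that unitary highest weight modules over the Virasoro algebra
have $c\ge0$ \cite[Lecture 3]{KR}. The new step is to sum over $n$ against $q^n$
after rescaling by $(1-q)^{L_0}$, which treats all conformal weights and all
twisted sectors together. The limit is then $(e^{L_1}a,e^{L_1}b)(m,m)_M$ for
arbitrary $a,b\in V$. As $e^{L_1}$ is invertible, the second stage disappears, and
so do the orthogonality arguments for the components in the first.

Formula \eqref{eq:formula} can be viewed as an algebraic instance of the principle
that at short distances all states look like the vacuum (cf.\ \cite{BV}). The
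operator $e^{L_1}$ accounts for the familiar passage between reflection in a
circle and reflection in a line (cf.\ \cite[\S3.3]{AMT}). No result of these two
papers is used.

Section \ref{sec:back} recalls the definitions, and Section \ref{sec:proof}
contains the proofs. All vector spaces are complex, and $\Zp=\{0,1,2,\dots\}$.

\section{Notation and background}\label{sec:back}
Our definitions are those of \cite{KMP}.

\subsection{Conformal vertex algebras}
Let $V$ be a conformal vertex algebra. Thus $V$ is a vertex superalgebra with a
Virasoro vector $L$, the operator $L_{-1}$ is the translation operator, and $V$ is
the sum of finite-dimensional eigenspaces $V_\Delta$, $\Delta\in\frac12\Zp$, of
$L_0$, with $V_0=\C\one$. We call $a\in V_\Delta$ \emph{homogeneous} of conformal
weight $\Delta_a=\Delta$, and we denote parity by $p(a)\in\{0,1\}$. One has
$Y(a,z)\one=e^{zL_{-1}}a$. Since $L_1V_\Delta\subseteq V_{\Delta-1}$, the
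operators $e^{L_1}$ and $e^{-L_1}$ are well defined on $V$ and inverse to each
other.

Let $a,b$ be homogeneous and $N=\Delta_a+\Delta_b$. Then $a_{(j)}b\in V_{N-1-j}$,
so $a_{(j)}b=0$ for $j>N-1$. We define a scalar $\langle a,b\rangle$ by
\begin{equation}\label{eq:pairing}
a_{(N-1)}b=\langle a,b\rangle\one\quad\text{if }N\in\Z,\qquad\qquad
\langle a,b\rangle=0\quad\text{if }N\notin\Z .
\end{equation}
In both cases the component of $Y(a,z)b$ in $V_0$ is $\langle a,b\rangle z^{-N}\one$.

\subsection{Twisted modules}\label{sub:mod}
Let $\Gamma$ be a subgroup of $\R$ containing $\Z$, and let $\gr$ be a vertex
algebra grading $V=\bigoplus_{[\gamma]\in\Gamma/\Z}V^{[\gamma]}$ by $L_0$-stable
subsuperspaces. Let $M$ be a $\gr$-twisted module \cite[Def.~2.4]{KMP}; untwisted
modules correspond to $\Gamma=\Z$. For homogeneous $a$ we write
\[
Y^M(a,z)=\sum_{n\in\R}a^M_nz^{-n-\Delta_a},
\]
and we extend $a\mapsto a^M_n$ to $V$ by linearity. If $a\in V^{[\gamma]}$ is
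homogeneous, then $a^M_n=0$ unless $n\in\gamma-\Delta_a+\Z$. Sums over $n\ge0$, as
in \eqref{eq:formula}, run over real $n$; only finitely many cosets of $\Z$
contribute to them.

By the axioms of a twisted module, $\one^M_n=\delta_{n,0}I$, and $a^M_nm=0$ for
$n\gg0$ when $a\in V$ and $m\in M$ are fixed. Of the Borcherds identity we need
only the commutator formula
\begin{equation}\label{eq:comm}
a^M_nb^M_{-n}-(-1)^{p(a)p(b)}\,b^M_{-n}a^M_n
=\sum_{j\in\Zp}\binom{n+\Delta_a-1}{j}(a_{(j)}b)^M_0 .
\end{equation}
Here $a\in V^{[\gamma]}$ and $b\in V^{[\beta]}$ are homogeneous of definite
parity, and $n\in\gamma-\Delta_a+\Z$. (If $-n\notin\beta-\Delta_b+\Z$, both sides
are zero.)

\subsection{Invariant Hermitian forms}
Let $\phi$ be a conjugate linear involution of the vertex algebra $V$ fixing $L$,
and define $g(a)=e^{-\pi\ii(\Delta_a+p(a)/2)}\phi(a)$. The conjugate linear map $g$
preserves conformal weights, fixes $L$, and satisfies $g^2=I$. A Hermitian form on
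$M$, linear in its second argument, is \emph{$\phi$-invariant} if
\begin{equation}\label{eq:inv}
\bigl(u,Y^M(a,z)w\bigr)_M=\bigl(Y^M(e^{zL_1}z^{-2L_0}g(a),z^{-1})u,\,w\bigr)_M,
\qquad a\in V,\quad u,w\in M,
\end{equation}
the form being applied to each coefficient of the formal series. For homogeneous
$a$, we take the coefficient of $z^{n-\Delta_a}$ and conjugate it, and get
\begin{equation}\label{eq:adj}
(a^M_{-n}w,\,u)_M=\sum_{t\in\Zp}\frac1{t!}\bigl(w,\,(L_1^tg(a))^M_n\,u\bigr)_M,
\qquad n\in\R .
\end{equation}

For $M=V$ and $a=L$ this says that $L_{-n}$ is adjoint to $L_n$, because $L_1L=0$.
In particular the spaces $V_\Delta$ are mutually orthogonal. The form on $V$ is
\emph{normalized} if $(\one,\one)=1$. A normalized $\phi$-invariant Hermitian form
exists precisely when $L_1V_1=0$, and it is unique
\cite[Thm.~4.3, Rmk.~4.4]{KMP}. So the hypothesis $L_1V_1=0$ of
\cite[Thm.~3.2]{KMP2} is equivalent to the hypothesis on $V$ in Theorem
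\ref{thm:main}; this fact plays no role in the proof.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:formula}}\label{sec:proof}
Let $V$ and $M$ be as in Theorem \ref{thm:formula}, and fix $m\in M$. We compute
the pairing \eqref{eq:pairing} twice, first in $V$ and then in $M$. The first
computation is a variant of the standard expression of an invariant form by vacuum
expectation values (cf.\ \cite{Li}, \cite[\S4]{KMP}).

\begin{lemma}\label{lem:V}
For homogeneous $a,b\in V$ one has $\langle g(a),b\rangle=(e^{L_1}a,\,e^{L_1}b)$.
\end{lemma}
\begin{proof}
By \eqref{eq:inv} and $g^2=I$,
\begin{align*}
\langle g(a),b\rangle z^{-\Delta_a-\Delta_b}
&=\bigl(\one,\,Y(g(a),z)b\bigr)
=\bigl(Y(e^{zL_1}z^{-2L_0}a,z^{-1})\one,\,b\bigr)\\
&=\bigl(e^{z^{-1}L_{-1}}e^{zL_1}z^{-2L_0}a,\,b\bigr)
=\bigl(e^{zL_1}z^{-2L_0}a,\,e^{z^{-1}L_1}b\bigr).
\end{align*}
The last expression is a Laurent polynomial in $z$, and we set $z=1$.
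\end{proof}

\begin{lemma}\label{lem:M}
Let $a,b\in V$ be homogeneous and $N=\Delta_a+\Delta_b$. Then
\[
\lim_{q\to1^-}(1-q)^{N}\sum_{n\ge0}q^n\,(m,\,a^M_nb^M_{-n}m)_M
=\langle a,b\rangle\,(m,m)_M ,
\]
the series being absolutely convergent for $0<q<1$.
\end{lemma}
\begin{proof}
If $N=0$, then $a,b\in\C\one$ and the claim is clear. Let $N>0$, so that omitting
finitely many terms of the series does not affect the limit. Both sides are
bilinear on $V_{\Delta_a}\times V_{\Delta_b}$, hence we may take $a,b$ as in
\eqref{eq:comm}. Choose $n_0\ge0$ in $\gamma-\Delta_a+\Z$ such that $a^M_nm=0$ for
$n\ge n_0$. It suffices to sum over $n\in n_0+\Zp$, and for these $n$ formula
\eqref{eq:comm} gives
\[
a^M_nb^M_{-n}m=\sum_{0\le j\le N-1}\binom{n+\Delta_a-1}{j}(a_{(j)}b)^M_0\,m .
\]
By Vandermonde's identity and $\sum_{k\in\Zp}\binom kiq^k=q^i(1-q)^{-i-1}$,
\[
\sum_{n\in n_0+\Zp}\binom{n+\Delta_a-1}{j}q^n
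=\sum_{i=0}^j\binom{n_0+\Delta_a-1}{j-i}\frac{q^{n_0+i}}{(1-q)^{i+1}}
\sim\frac1{(1-q)^{j+1}}\qquad(q\to1^-).
\]
After multiplication by $(1-q)^N$, only the term $j=N-1$ survives in the limit.
This term is present exactly when $N\in\Z$, and then
$(a_{(N-1)}b)^M_0m=\langle a,b\rangle m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $a,b\in V$ be homogeneous and $N=\Delta_a+\Delta_b$. By \eqref{eq:adj},
\[
(a^M_{-n}m,\,b^M_{-n}m)_M
=\sum_{0\le t\le\Delta_a}\frac1{t!}\bigl(m,\,(L_1^tg(a))^M_n\,b^M_{-n}m\bigr)_M .
\]
Multiply by $(1-q)^Nq^n$ and sum over $n\ge0$. As $L_1^tg(a)\in V_{\Delta_a-t}$,
Lemma \ref{lem:M} shows that the term of index $t$ contributes $O((1-q)^t)$, and
that the contribution of $t=0$ tends to $\langle g(a),b\rangle(m,m)_M$. Therefore,
by Lemma \ref{lem:V},
\[
\lim_{q\to1^-}\sum_{n\ge0}q^n
\Bigl(\bigl((1-q)^{L_0}a\bigr)^M_{-n}m,\ \bigl((1-q)^{L_0}b\bigr)^M_{-n}m\Bigr)_M
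=(e^{L_1}a,\,e^{L_1}b)\,(m,m)_M .
\]
Both sides are sesquilinear in $(a,b)$, so this holds for all $a,b\in V$. Taking
$a=b=e^{-L_1}v$ gives \eqref{eq:formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The form of the module $M$ is positive semi-definite and non-zero, so there is
$m\in M$ with $(m,m)_M>0$. For any $v\in V$ the right hand side of
\eqref{eq:formula} is non-negative, whence $(v,v)\ge0$.
\end{proof}

\begin{remark}
In \cite[Thm.~3.2]{KMP2} it is assumed that $\Gamma=\frac12\Z$, that
$\phi(V^{[\gamma]})\subseteq V^{[\gamma]}$ for all $\gamma$, and that $M$ has
positive energy, i.e.\ a grading $M=\bigoplus_{j\ge0}M_j$ with
$a^M_nM_j\subseteq M_{j-n}$. None of these assumptions was used above. Thus
Theorem \ref{thm:main} holds for all $\gr$-twisted modules, graded or not, and for
all $\Gamma$.
\end{remark}

\begin{remark}
The role of $e^{-L_1}$ is already visible for the free boson $J$, with $L_1J=0$,
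$g(J)=J$ and $[J_r,J_s]=r\delta_{r,-s}$. Take $M=V$, $m=\one$ and $v=L_{-1}J$, so
that $(v,v)=2$. Here $e^{-L_1}v=v-2J$ and $v_{-n}=(n-1)J_{-n}$, and the series in
\eqref{eq:formula} is
\[
\sum_{n\ge1}nq^n\bigl((1-q)^2(n-1)-2(1-q)\bigr)^2=4q-6q^2+4q^3,
\]
which tends to $2$. Without $e^{-L_1}$ the limit would be $6=(v+2J,v+2J)$.
\end{remark}

\end{document}
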